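\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Mo}{\dot M^1_1}
\newcommand{\Wo}{\dot W^1_1}
\newcommand{\HS}[1]{\dot{HS}^1_{#1,{\rm ato}}}

\makeatletter
\renewcommand\@biblabel[1]{#1.}
\makeatother

\begin{document}

\title{Necessary and sufficient conditions for the atomic characterization of the Haj{\l}asz Sobolev space $M^1_1$ on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
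Badr and Dafni showed that on a doubling manifold with a Poincar\'e inequality, the Haj{\l}asz space $\Mo$ is the Hardy-Sobolev space generated by $L_t$ atoms. We replace the Poincar\'e inequality by necessary and sufficient conditions: a Sobolev inequality, together with a quantitative Lusin property or, for vector-valued functions, with a Poincar\'e inequality outside small exceptional sets. The range of $t$ for which the equivalence is proved is optimal. The results apply to manifolds with several Euclidean ends and to manifolds with Gaussian upper bounds.
\end{abstract}

{\small {\bf MS Classification} (2020): Primary: 42B30; Secondary: 46E35, 46E36}

\section{Introduction}

The purpose of this paper is to determine on which doubling manifolds the $L_1$ Sobolev space of Haj{\l}asz coincides with the atomic Hardy-Sobolev spaces.

On $\R^n$, the functions whose first derivatives lie in the Hardy space were described through maximal functions by Miyachi \cite{Mi}, through atoms by Strichartz \cite{St}, and through the pointwise inequality of Haj{\l}asz \cite{Ha} by Koskela and Saksman \cite{KS}. The last two descriptions make sense on a manifold. Let $M$ be a complete, connected, non-compact Riemannian manifold, with distance $d$ and volume $\mu$.

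\begin{dfn}[\cite{Ha}]
A locally integrable function $f$ belongs to $\Mo$ if there is $g\ge 0$ in $L_1$, called a Haj{\l}asz gradient of $f$, such that
$$|f(x)-f(y)|\le d(x,y)\,(g(x)+g(y))$$
for all $x,y$ outside a null set. The seminorm of $f$ is $\inf\|g\|_1$.
\end{dfn}

\begin{dfn}[\cite{BB}]
Let $1<t\le\infty$ and $1/t+1/t'=1$. A $(1,t)$-atom is a function $a$ supported in a ball $B$, with $\|\nabla a\|_t\le\mu(B)^{-1/t'}$ and $\int a\,d\mu=0$. The space $\HS{t}$ consists of the sums $\sum\lambda_ja_j$ of such atoms with $\sum|\lambda_j|<\infty$, taken in $\Wo$. The seminorm is $\inf\sum|\lambda_j|$.
\end{dfn}

We assume throughout the doubling property: for all balls $B$ and all $\theta\ge1$,
\begin{equation*}\tag{$D$}
\mu(\theta B)\le C\theta^s\mu(B).
\end{equation*}
For a ball $B$ of radius $r(B)$, let $f_B=\fint_Bf\,d\mu$ and
$$\beta_f(B)=\frac1{r(B)}\fint_B|f-f_B|\,d\mu,\qquad G_f(B)=\Big(\fint_B|\nabla f|^t\,d\mu\Big)^{1/t}.$$
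The Poincar\'e inequality $(P_t)$ states that $\beta_f(B)\le CG_f(B)$ for all balls $B$ and all real Lipschitz functions $f$.

\begin{thm}[\cite{BD}, Theorem 1.5]\label{thm:BD}
If $M$ satisfies $(D)$ and $(P_1)$, then for every $t>1$
\begin{equation*}\tag{$I_t$}
\Mo=\HS{t},\quad\text{with equivalent seminorms.}
\end{equation*}
\end{thm}

A maximal characterization under the same hypotheses is given in \cite{BD2}, and analogues on graphs in \cite{RT}. Gallegos, Mourgoglou and Tolsa \cite{GMT} decomposed Haj{\l}asz functions into Lipschitz atoms on uniformly perfect doubling spaces, which in essence gives $(I_\infty)$ under $(D)$ alone. Badr and Bernicot \cite{BB} proved that $\HS{t}=\HS{\infty}$ under $(P_t)$. Hence $(P_t)$ implies $(I_t)$. To our knowledge this is the weakest hypothesis under which $(I_t)$ was known for finite $t$.

We will see that $(P_t)$ is not necessary. The following conditions take its place. Here $\Lip_0(B)$ denotes the Lipschitz functions vanishing outside $B$, and $1<t<\infty$.

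\begin{dfn}
\begin{itemize}
\item[$(S_t)$] {\rm(Sobolev inequality)} There are $q>t$ and $C$ such that, for all balls $B$ and real $f\in\Lip_0(B)$,
$$\Big(\fint_B|f|^q\,d\mu\Big)^{1/q}\le C\,r(B)\,G_f(B).$$
\item[$(L_t)$] {\rm(Lusin property)} For every $\eps>0$ there are $K\ge1$ and $\delta>0$ such that the following holds for every ball $B$. A real Lipschitz function $f$ with $|f|\le r(B)$ and $G_f(2B)\le\delta$ is $K$-Lipschitz on $B\setminus Z$, for some set $Z$ with $\mu(Z)\le\eps K^{-1}\mu(B)$.
\item[$(AP_t)$] {\rm(Almost Poincar\'e inequality)} For every $\eps>0$ there are $K,\Lambda\ge1$ such that every ball $B$ contains a set $Z$ with $\mu(Z)\le\eps K^{-1}\mu(B)$ and
\begin{equation}\label{AP}
\beta_f(B(x,\rho))\le\Lambda\,G_f(B(x,K\rho))
\end{equation}
for all $x\in B\setminus Z$, all $0<\rho\le r(B)/K$ and all real Lipschitz $f$.
\end{itemize}
\end{dfn}

The inequality $(P_t)$ implies $(S_t)$, and it is the case $K=1$, $Z=\emptyset$ of $(AP_t)$. In turn $(AP_t)$ implies $(L_t)$, by Proposition~\ref{APL}.

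The two function spaces also make sense for functions with values in a finite-dimensional normed space $E$, with $|\nabla f|$ the operator norm of $df$. We say that \emph{$(I_t)$ holds for vector-valued functions} if it holds for every such $E$, with constants independent of $E$. Put
$$t_s=\frac{s-1}{s-2}\quad\text{if }s>2,\qquad t_s=\infty\quad\text{if }s\le2 .$$
Our main result is the following.

\begin{thm}\label{main}
Let $M$ satisfy $(D)$ and let $1<t<t_s$.
\begin{itemize}
\item[1.] $(I_t)$ holds if and only if $M$ satisfies $(S_t)$ and $(L_t)$.
\item[2.] $(I_t)$ holds for vector-valued functions if and only if $M$ satisfies $(S_t)$ and $(AP_t)$.
\end{itemize}
For $t_s\le t<\infty$, both equivalences remain true on manifolds satisfying $(S_t)$. In particular, $(S_t)$ and $(AP_t)$ imply $(I_t)$ for every $1<t<\infty$.
\end{thm}

Since $(S_t)$ becomes weaker as $t$ grows (Lemma~\ref{sob}), the conclusion of Theorem~\ref{thm:BD} holds exactly when $(S_t)$ and $(L_t)$ hold for all $t>1$. The Poincar\'e inequality may thus fail along a set of codimension greater than one:

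\begin{cor}\label{cor}
Let $M$ satisfy $(D)$ and $(S_t)$. Suppose that for some closed set $\Sigma$ and some $A\ge1$, the inequality $(P_t)$ holds uniformly on the balls $B$ with $AB\cap\Sigma=\emptyset$. Suppose also that, uniformly over all balls $B$,
$$\mu(\{x\in B: d(x,\Sigma)\le\theta\, r(B)\})=o(\theta)\,\mu(B)\qquad(\theta\to0).$$
Then $(I_t)$ holds. The two assumptions on $\Sigma$ are satisfied by $\Sigma=\{o\}$ if ${\rm Ric}_x\ge-C(1+d(o,x))^{-2}$ and, for some $\nu>1$, $\mu(B(o,\theta r))\le C\theta^\nu\mu(B(o,r))$ for all $r>0$ and $\theta<1$.
\end{cor}

For instance, a connected sum of two or more copies of $\R^n$, $n\ge2$, satisfies $(I_t)$ for every $t>1$, although $(P_t)$ fails there for $t\le n$. Hardy spaces of exact forms with exponent $p>1$ are studied under quadratic curvature decay in \cite{DR}.

For large exponents, the Sobolev inequality already implies the other conditions.

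\begin{thm}\label{large}
If $M$ satisfies $(D)$ and $(S_t)$, then $(P_q)$, and hence $(I_q)$, holds for every finite $q\ge t$ with $q>s$.
\end{thm}

So the conclusion of Theorem~\ref{thm:BD} forces $(P_q)$ for all $q>s$. Moreover, under $(D)$, the inequality $(S_2)$ is equivalent to the Gaussian upper bound for the heat kernel (see \cite{Gr,BCS}). That bound therefore gives $(I_t)$ for all $t\ge2$ with $t>s$.

These results are sharp in the following sense.

\begin{thm}\label{examples}
Each of the following occurs on some manifold satisfying $(D)$.
\begin{itemize}
\item[1.] (Any dimension $n\ge2$.) Balls have volume $\approx r^n$. For all $t$, $(S_t)$ holds, and so does the property in $(AP_t)$ for every $K$, with a fixed constant in place of $\eps$. Yet $(I_t)$ holds only for $t>n$.
\item[2.] (Any dimension $n\ge3$.) Balls have volume $\approx r^n$. For $t=t_n$, $(I_t)$ holds for vector-valued functions and $(S_t)$ fails.
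\item[3.] (Dimension $3$.) $(I_t)$ holds for all $t>1$, and $(AP_t)$ fails for all $t<3$.
\end{itemize}
\end{thm}

The first example shows that $\eps$ must be small and that the bound $q>s$ in Theorem~\ref{large} cannot be lowered. The second shows that the range $t<t_s$ is optimal. For a single $t\ge t_s$ on a manifold without $(S_t)$, the only characterization we have is the test inequality of Lemma~\ref{test}. The third example shows that $(L_t)$ cannot be replaced by $(AP_t)$ in part 1 of Theorem~\ref{main}. A similar gap between real and vector targets is known for the differentiability of Lipschitz maps \cite{BL,Sc,BW}.

Section~\ref{sec:prelim} reduces $(I_t)$ to an inequality for test functions. Section~\ref{sec:sob} deals with the Sobolev inequality and contains the proof of Theorem~\ref{large}. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{sec:comp}, and the examples are constructed in Section~\ref{sec:ex}.

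\section{Preliminaries}\label{sec:prelim}

From now on $1<t<\infty$, and $r$ denotes the radius of the ball $B$ under discussion. The constants $c,C$ depend on $t$ and on the constants in the hypotheses in force. They do not otherwise depend on $E$.

\subsection{The doubling property and the Poincar\'e inequality}

Since $M$ is connected and non-compact, $3B\setminus B$ contains a ball of radius $r$. Hence $\mu(3B\setminus B)\ge c\mu(B)$, and $\mu(B)/\mu(\theta B)\to0$ uniformly in $B$ as $\theta\to\infty$.

We use the following standard facts on doubling spaces; see \cite{HKST}.
\begin{itemize}
\item The non-centered maximal operator $\cM$ is of weak type $(1,1)$ and bounded on $L_p$ for $p>1$.
\item An open set $\Omega\ne M$ is covered by Whitney balls $B_i=B(x_i,r_i)$, with $r_i=d(x_i,M\setminus\Omega)/20$, such that the balls $8B_i$ have bounded overlap. There is a partition of unity on $\Omega$ made of $C/r_i$-Lipschitz functions $\chi_i\in\Lip_0(2B_i)$.
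\item An $L$-Lipschitz map from a subset of $M$ to $E$ has a $CL$-Lipschitz extension to $M$.
\end{itemize}
We also use the Sobolev-Poincar\'e theorem of \cite{HK}. On a doubling geodesic space, suppose that $\beta_f(B)\le CG_f(\theta B)$ for a fixed $\theta\ge1$, all $B$ and all Lipschitz $f$. Then $(\fint_B|f-f_B|^q)^{1/q}\le CrG_f(B)$ for some $q>t$. In particular $(P_t)$ and $(S_t)$ hold.

\subsection{The sharp maximal function}

Let
$$N_Rf(x)=\sup_{0<\rho\le R}\beta_f(B(x,\rho)),\qquad Nf=N_\infty f .$$
The function $Nf$ is lower semicontinuous. If $B_1\subset B_2$ have comparable radii, then $\beta_f(B_1)\le C\beta_f(B_2)$. Summing differences of averages over dyadic balls gives, at Lebesgue points,
\begin{align}
|f(x)-f_{B(x,\rho)}|&\le C\rho\,N_\rho f(x),\label{tel1}\\
|f(x)-f(y)|&\le C\rho\,(N_{2\rho}f(x)+N_{2\rho}f(y)),\qquad \rho=d(x,y).\label{tel2}
\end{align}
If $f$ vanishes outside $B$, then
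\begin{equation}\label{tail}
\int_{M\setminus2B}Nf\,d\mu\le\frac Cr\|f\|_1\qquad\text{and}\qquad\frac1r\|f\|_1\le C\|Nf\|_1 .
\end{equation}
Indeed, $Nf\le C2^{-k}r^{-1}\|f\|_1/\mu(2^{k+1}B)$ on $2^{k+1}B\setminus2^kB$ for $k\ge1$. For $x\in B$ we have $\beta_f(B(x,4r))\ge c\|f\|_1/(r\mu(B))$, because $f=0$ on $3B\setminus B$. It follows from the first inequality that
\begin{equation}\label{bump}
\|Nb\|_1\le C\,\Lip(b)\,\mu(B)\qquad\text{for }b\in\Lip_0(B).
\end{equation}

\subsection{Atomic Hardy-Sobolev spaces}

For real functions the next proposition is essentially contained in \cite{KT,BD,GMT}. We give a proof because we need vector values, the cancellation condition and uniform constants. We write $\psi_B$ for a nonnegative function in $\Lip_0(B)$ with integral $1$ and Lipschitz constant at most $C/(r\mu(B))$.

\begin{prop}\label{infty}
For $E$-valued functions, $\|f\|_{\Mo}\approx\|Nf\|_1\approx\|f\|_{\HS{\infty}}$.
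\end{prop}

\begin{proof}
By (\ref{tel2}), $\|f\|_{\Mo}\le C\|Nf\|_1$. Convergence in $\Wo$ implies convergence in $L_{1,{\rm loc}}$ modulo constants, so
\begin{equation}\label{subadd}
N\Big(\sum\lambda_ja_j\Big)\le\sum|\lambda_j|\,Na_j .
\end{equation}
With (\ref{bump}) this gives $\|Nf\|_1\le C\|f\|_{\HS{\infty}}$.

Now let $g\in L_1$ be a Haj{\l}asz gradient of $f$, with $g=\infty$ on the exceptional null set. By \cite[Corollary 2.7]{BD}, applied to each coordinate, $f\in\Wo$. For $j\in\Z$, let $f_j$ be a $C2^j$-Lipschitz extension of the restriction of $f$ to $\{g\le2^j\}$. Then $\nabla f=\nabla f_j$ a.e.\ on this set, so $|\nabla f|\le Cg$ a.e., and
$$\|\nabla(f-f_j)\|_1\le C\int_{\{g>2^j\}}g\,d\mu,\qquad\|\nabla f_j\|_1\le C\int\min(g,2^j)\,d\mu .$$
Hence $f=\sum_j(f_{j+1}-f_j)$ in $\Wo$.

The function $f_{j+1}-f_j$ vanishes on the closure of $\{g\le2^j\}$. Let $B_{j,i}$ and $\chi_{j,i}$ be Whitney balls and a partition of unity for the complement of this closure. The functions $b_{j,i}=(f_{j+1}-f_j)\chi_{j,i}\in\Lip_0(2B_{j,i})$ are $C2^j$-Lipschitz. Thus $f=\sum b_{j,i}$ in $\Wo$, with
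$$\sum_{j,i}\Lip(b_{j,i})\,\mu(2B_{j,i})\le C\sum_j2^j\mu(\{g>2^j\})\le C\|g\|_1 .$$

It remains to obtain cancellation. Let $b\in\Lip_0(B)$ with $\Lip(b)\le1/\mu(B)$, and put $e=\int b\,d\mu$, so that $|e|\le Cr$. In $\Wo$ we have
$$b=(b-e\psi_B)+\sum_{k\ge1}e\,(\psi_{2^{k-1}B}-\psi_{2^kB}).$$
The first term is $C$ times a $(1,\infty)$-atom, and the $k$-th term of the series is $C2^{-k}$ times such an atom.
\end{proof}

\begin{lem}\label{test}
$(I_t)$ holds for $E$-valued functions if and only if
\begin{equation*}\tag{$T_t^E$}
\|Nf\|_1\le C\mu(B)\,G_f(B)\quad\text{for all balls $B$ and all $E$-valued }f\in\Lip_0(B).
\end{equation*}
The constants in the two statements control each other.
\end{lem}

\begin{proof}
Assume $(T_t^E)$. A $(1,t)$-atom $a$ supported in $B$ is a limit in $W^1_t$ of smooth functions supported in $2B$, so $\|Na\|_1\le C$. By (\ref{subadd}) and Proposition~\ref{infty}, $\HS{t}\subset\Mo=\HS{\infty}\subset\HS{t}$, with continuous inclusions.

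Conversely, assume $(I_t)$ and let $f\in\Lip_0(B)$. For $A\ge1$, the function $f-(\int f\,d\mu)\psi_{AB}$ is a multiple of a $(1,t)$-atom supported in $AB$. Using (\ref{bump}) for $\psi_{AB}$, we get
$$\|Nf\|_1\le C\mu(AB)^{1/t'}\|\nabla f\|_t+\frac{C}{Ar}\|f\|_1 ,$$
with $C$ independent of $A$. The left side is finite by (\ref{bump}). By (\ref{tail}), the last term can be absorbed when $A$ is a large constant.
\end{proof}

\section{The Sobolev inequality}\label{sec:sob}

In this section functions are real-valued unless stated otherwise.

\subsection{Equivalent forms}

\begin{lem}\label{sob}
The following are equivalent.
\begin{itemize}
\item[1.] $(S_t)$ holds.
\item[2.] There are $\eta\in(0,1)$ and $\delta>0$ such that, for every ball $B$ and every Lipschitz $f$ with $0\le f\le1$, the inequalities
$$\mu(\{f>0\}\cap2B)\le\eta\mu(2B),\qquad rG_f(2B)\le\delta$$
imply $\mu(\{f=1\}\cap B)\le\eta\mu(B)$.
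\item[3.] There is $\eta_0\in(0,1/2)$ such that, if $f$ is Lipschitz and $\mu(\{f>\ell\}\cap2B)\le\eta_0\mu(2B)$, then
\begin{equation}\label{level}
\Big(\fint_B(f-\ell)_+^q\,d\mu\Big)^{1/q}\le C_q\,r\,G_f(2B)
\end{equation}
for every $q\in[t,\infty]$ with $1/t-1/q<1/s$.
\end{itemize}
In particular, by 2, $(S_t)$ implies $(S_q)$ for every $q>t$.
\end{lem}

\begin{proof}
$1\Rightarrow2$. Let $\phi\in\Lip_0(2B)$ be a $1/r$-Lipschitz cutoff equal to $1$ on $B$, and take $\delta=\eta^{1/t}$. Applying $(S_t)$ to $\phi f$ gives $\mu(\{f=1\}\cap B)\le C\eta^{q/t}\mu(B)$ with $q>t$. This suffices when $\eta$ is small.

$2\Rightarrow3$. Let $\ell(B)$ be the least number $\ell$ such that $\mu(\{f>\ell\}\cap B)\le\eta\mu(B)$. Apply 2 to $\min\{1,(f-\ell(2B))_+/h\}$ for $h>\delta^{-1}rG_f(2B)$. This gives
$$\ell(B)\le\ell(2B)+\delta^{-1}rG_f(2B).$$
By continuity, $\ell(B(x,\rho))\to f(x)$ as $\rho\to0$. If $x\in B$, then $B(x,r)\subset2B$ and the two balls have comparable measures. So for $\eta_0$ small, the assumption in 3 gives $\ell(B(x,r))\le\ell$. Therefore
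$$f(x)\le\ell+C\sum_{k\ge0}2^{-k}r\,G_k(x),\qquad G_k(x)=G_f(B(x,2^{-k}r)).$$
By Fubini's theorem and $(D)$,
$$\Big(\fint_BG_k^t\,d\mu\Big)^{1/t}\le CG_f(2B),\qquad\sup_BG_k\le C2^{ks/t}G_f(2B).$$
Hence $(\fint_BG_k^q)^{1/q}\le C2^{ks(1/t-1/q)}G_f(2B)$, and summing in $k$ gives (\ref{level}).

$3\Rightarrow1$. Choose a constant $A\ge1$ with $\mu(B)\le\eta_0\mu(2AB)$ for all $B$. For $f\in\Lip_0(B)$, apply (\ref{level}) to $|f|$ on $AB$, with $\ell=0$ and some $q>t$.
\end{proof}

Let $f$ be $E$-valued and $e\in E$. Applying (\ref{level}) to $|f-e|$ with $\ell=\eta_0^{-1}\fint_{2B}|f-e|$ shows that, under $(S_t)$,
\begin{equation}\label{tone}
\Big(\fint_B|f-e|^t\,d\mu\Big)^{1/t}\le C\fint_{2B}|f-e|\,d\mu+CrG_f(2B).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{large}]
By Lemma~\ref{sob} we may assume $q=t>s$. Then (\ref{level}) holds with exponent $\infty$. Let $f$ be Lipschitz, $x\in B$ and $A>C_\infty rG_f(2B)$. We claim that
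$$\mu(\{|f-f(x)|<A\}\cap2B)>\eta_0\mu(2B).$$
Otherwise (\ref{level}) applies to $-|f-f(x)|$ with $\ell=-A$, and at the point $x$ it gives $A\le C_\infty rG_f(2B)$, a contradiction.

Consequently $f(B)$ contains fewer than $1/\eta_0$ points at mutual distance at least $2A$. Since $B$ is connected, $f(B)$ is an interval, so its length is at most $2A/\eta_0$. Thus $\beta_f(B)\le CG_f(2B)$, which gives $(P_t)$. That $(P_t)$ implies $(I_t)$ was recalled in the Introduction.
\end{proof}

\subsection{Necessity of the Sobolev inequality}

To reach the exponent $t_s$ we use a radial cutoff adapted to the function, which gains one dimension. This device comes from the regularity theory of nonuniformly elliptic equations; see \cite{BS}.

\begin{prop}\label{nec}
If $1<t<t_s$, then $(T_t^\R)$ implies $(S_t)$.
\end{prop}

\begin{proof}
Increasing $s$ if necessary, we may assume $s>2$. Put $\alpha=t_s/t>1$ and fix an integer $m$ with $\alpha^m\ge2t$. We verify condition 2 of Lemma~\ref{sob} for small $\eta$, with $\delta=\eta^{\alpha^m/t}$. Multiplying $d$ and $\mu$ by constants, we may assume $B=B(x_0,1)$ and $\mu(B)=1$.

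Let $f$ be as in that condition. For $0\le k\le m$ set
$$\ell_k=\frac{k+1}{m+1},\qquad A_k=\{f\ge\ell_k\}\cap B(x_0,2-\ell_k),$$
$$c_k=\inf\{\|\nabla u\|_t:\ u\in\Lip_0(2B),\ u\ge1\text{ on }A_k\}.$$
Testing with a cutoff gives $c_k\le C$. Testing with $(m+1)f$ times a cutoff gives $c_0\le C\eta^{1/t}$. We claim that
\begin{equation}\label{iter}
c_{k+1}\le C(\delta+H^\alpha)\qquad\text{whenever }H>c_k .
\end{equation}
Since $c_{k+1}\le C$, we may assume that $H$ is smaller than a fixed constant.

Take $u$ admissible for $c_k$ with $\|\nabla u\|_t\le H$. By $(T_t^\R)$ and (\ref{tail}), $\|u\|_1+\|Nu\|_1\le CH$. For $\rho=2^{-J}\le1$ let $u_\rho(x)=u_{B(x,\rho)}$. By (\ref{tel1}),
\begin{equation}\label{approx}
\|u-u_\rho\|_1\le C\rho H .
\end{equation}
Let $d(x,x_0)=\tau\le2$ and $j\ge0$. We have $\beta_u(B(x,2^{-j}))\le CNu(y)$ for all $y\in B(x,2^{-j})$, and $\mu(B(x,2^{-j}))\ge c2^{-js}$. Therefore
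\begin{align*}
|u_\rho(x)|&\le|u_1(x)|+C\sum_{j=0}^J2^{-j}\beta_u(B(x,2^{-j}))\\
&\le CH+C\sum_{j=0}^J2^{j(s-1)}\int_{\{y:\,|d(y,x_0)-\tau|<2^{-j}\}}Nu\,d\mu=:w(\tau).
\end{align*}
By Fubini's theorem, $\int_0^2w\,d\tau\le C\rho^{2-s}H$. We can thus choose $\rho\approx H^{1/(s-2)}$ so that this integral is at most $1/(4(m+1))$. Then the set
$$T=\{\tau\in(2-\ell_{k+1},2-\ell_k):\ w(\tau)\le1/2\}$$
has length $|T|\ge1/(2(m+1))$. On $A'=\{x\in A_k:d(x,x_0)\in T\}$ we have $u-u_\rho\ge1/2$. So (\ref{approx}) gives $\mu(A')\le C\rho H\le CH^{t_s}$.

Now define
$$v(x)=\frac{|T\cap(d(x,x_0),\infty)|}{|T|}\,\min\{1,(m+1)(f(x)-\ell_k)_+\}.$$
This function is admissible for $c_{k+1}$, and $|\nabla v|\le C|\nabla f|\ind_{2B}+C\ind_{A'}$ a.e. This proves (\ref{iter}).

By induction, $c_k\le C\eta^{\alpha^k/t}$ for $k\le m$, with $C$ independent of $\eta$. Finally $A_m=\{f=1\}\cap B$, and $\|u\|_1\le C\|\nabla u\|_t$ for $u\in\Lip_0(2B)$. Hence $\mu(A_m)\le Cc_m\le C\eta^2\le\eta$ when $\eta$ is small.
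\end{proof}

\section{Comparison of $\Mo$ with $\HS{t}$}\label{sec:comp}

We write $(L_t^E)$ for the property $(L_t)$ stated for $E$-valued functions.

Let $B_0$ be a ball and let $f\in\Lip_0(B_0)$ be $E$-valued. By (\ref{bump}), $Nf\in L_1$. For $\lambda>0$ put
$$\Omega_\lambda=\{Nf>\lambda\},\qquad\omega(\lambda)=\mu(\Omega_\lambda),$$
and let $B_i$ be the Whitney balls of $\Omega_\lambda$. There is a point at distance $20r_i$ from $x_i$ where $Nf\le\lambda$. Hence
\begin{equation}\label{whit}
\beta_f(8B_i)\le C\lambda,\qquad Nf\le N_{r_i}f+C\lambda\quad\text{on }B_i .
\end{equation}

\subsection{Real-valued functions and the Lusin property}

Sufficiency comes from a good-$\lambda$ inequality.

\begin{prop}\label{suff}
$(S_t)$ and $(L_t^E)$ imply $(T_t^E)$.
\end{prop}

\begin{proof}
Let $f\in\Lip_0(B_0)$ with $G_f(B_0)=1$, and put $h=\cM(|\nabla f|^t)^{1/t}$. Let $\eps>0$, take $K$ and $\delta$ from $(L_t^E)$, and fix $\sigma\in(0,1]$ with $2\sigma\le\delta$ and $\sigma^t\le\eps/K$. We show that
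\begin{equation}\label{good}
\mu(\{Nf>C_2K\lambda,\ h\le\sigma\lambda\})\le C_3\,\eps K^{-1}\omega(\lambda),
\end{equation}
with $C_2,C_3\ge1$ independent of $\eps$, $K$ and $\lambda$.

Let $B$ be a Whitney ball of $\Omega_\lambda$ containing a point where $h\le\sigma\lambda$. Then $G_f(8B)\le\sigma\lambda$. Put $e=f_{8B}$. By (\ref{whit}) there is $C_1\ge1$ such that, for $\ell=C_1\lambda r$,
$$\mu(\{|f-e|>\ell\}\cap8B)\le\eta_0\mu(8B).$$
By (\ref{level}) with $q=t$ and Chebyshev's inequality,
$$\mu(\{|f-e|>2\ell\}\cap4B)\le C\sigma^t\mu(B).$$
Let $\pi$ be the radial retraction of $E$ onto the closed ball of radius $2\ell$. It is $2$-Lipschitz. So $u=\pi(f-e)/(C_1\lambda)$ satisfies $|u|\le2r$ and $G_u(8B)\le\delta$, and $(L_t^E)$ applies to $u$ on $4B$. We conclude that $f$ is $C_1K\lambda$-Lipschitz on $4B\setminus Z$, for a set $Z$ with $\mu(Z)\le C\eps K^{-1}\mu(B)$.

Let $x\in B$ satisfy $h(x)\le\sigma\lambda$ and $\cM\ind_Z(x)\le\eta_0$, and let $\rho\le r$. Pick $y\in B(x,2\rho)\setminus Z$. Then $|f-f(y)|\le4C_1K\lambda\rho$ on $B(x,2\rho)\setminus Z$. A second application of (\ref{level}) gives
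$$\fint_{B(x,\rho)}|f-f(y)|\,d\mu\le4C_1K\lambda\rho+C\rho\sigma\lambda .$$
With (\ref{whit}) we obtain $Nf(x)\le C_2K\lambda$. Since $\mu(\{\cM\ind_Z>\eta_0\})\le C\mu(Z)$, summing over the Whitney balls proves (\ref{good}).

Now take $\eps=1/(2C_2C_3)$ and put $A=C_2K$. By (\ref{good}) and the weak type bound for $\cM$,
$$\omega(A\lambda)\le\frac{\omega(\lambda)}{2A}+C\lambda^{-t}\mu(B_0).$$
Integrating over $\lambda>1$ and using $Nf\in L_1$, we get $\int_A^\infty\omega\le\int_1^A\omega+C\mu(B_0)$. By (\ref{tail}) and $(S_t)$ applied to $|f|$,
$$\int_0^A\omega=\int\min(Nf,A)\,d\mu\le A\mu(2B_0)+\frac{C\|f\|_1}{r(B_0)}\le C\mu(B_0).$$
Hence $\|Nf\|_1\le C\mu(B_0)$.
\end{proof}

For the converse we show, in the manner of Gehring's lemma \cite{Ge}, that the test inequality improves itself.

\begin{prop}\label{gehring}
Assume $(S_t)$ and $(T_t^E)$. There is $\theta>0$ such that, for all $E$-valued $f\in\Lip_0(B_0)$ with $G_f(B_0)\le1$ and all $\lambda>0$,
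\begin{equation}\label{gain}
\mu(\{Nf>\lambda\})\le C\lambda^{-1-\theta}\mu(B_0).
\end{equation}
Consequently $(L_t^E)$ holds.
\end{prop}

\begin{proof}
Let $B$ be a Whitney ball of $\Omega_\lambda$, and let $\phi\in\Lip_0(4B)$ be a $1/r$-Lipschitz cutoff equal to $1$ on $2B$. On $B$ we have $N_rf\le N(\phi(f-f_{8B}))$. By $(T_t^E)$, (\ref{tone}) and (\ref{whit}),
$$\int_BNf\,d\mu\le C\mu(B)\big(\lambda+G_f(8B)\big)\le C\lambda\mu(B)+C\lambda^{1-t}\int_{8B}|\nabla f|^t\,d\mu .$$
Summing over the Whitney balls, we get
$$\Phi(\lambda):=\int_\lambda^\infty\omega\le\int_{\Omega_\lambda}Nf\,d\mu\le C_0\lambda\,\omega(\lambda)+C_0\lambda^{1-t}\mu(B_0).$$
Let $\theta=\min\{1/C_0,(t-1)/2\}$. Then for a.e.\ $\lambda$,
$$(\lambda^\theta\Phi)'=\lambda^{\theta-1}(\theta\Phi-\lambda\omega)\le\lambda^{\theta-t}\mu(B_0).$$
As $\Phi(1)\le\|Nf\|_1\le C\mu(B_0)$, it follows that $\Phi(\lambda)\le C\lambda^{-\theta}\mu(B_0)$ for $\lambda\ge1$. Since $\lambda\,\omega(2\lambda)\le\Phi(\lambda)$, this gives (\ref{gain}) for $\lambda\ge2$. For smaller $\lambda$ it follows from $(T_t^E)$ and Chebyshev's inequality.

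Now let $|f|\le r$ and $G_f(2B)\le1$. Multiplying $f$ by a cutoff, we get $F\in\Lip_0(2B)$ with $F=f$ on $B$ and $G_F(2B)\le2$. By (\ref{tel2}), $f$ is $K$-Lipschitz on $B\setminus\{NF>cK\}$. By (\ref{gain}), the set removed has measure at most $CK^{-1-\theta}\mu(B)$. This gives $(L_t^E)$ with $\delta=1$ and $K$ large.
\end{proof}

\subsection{Vector-valued functions and the almost Poincar\'e inequality}

\begin{prop}\label{APL}
$(AP_t)$ implies $(L_t^E)$, uniformly in $E$.
\end{prop}

\begin{proof}
Given $\eps$ and $B$, take $K,\Lambda,Z$ from $(AP_t)$. Let $|f|\le r$ and $G_f(2B)\le\delta$, and set
$$Z'=Z\cup\{\cM(|\nabla f|^t\ind_{2B})>\Lambda^{-t}\}.$$
If $\delta$ is small in terms of $\eps$, $K$ and $\Lambda$, then $\mu(Z')\le2\eps K^{-1}\mu(B)$. For every linear functional $\xi$ of norm one on $E$, (\ref{AP}) gives $N_{r/K}(\xi\circ f)\le1$ on $B\setminus Z'$.

Let $x,y\in B\setminus Z'$. If $d(x,y)\le r/(2K)$, then $|f(x)-f(y)|\le Cd(x,y)$ by (\ref{tel2}). Otherwise $|f(x)-f(y)|\le2r\le4Kd(x,y)$. So $f$ is $CK$-Lipschitz on $B\setminus Z'$, with $C$ independent of $\eps$.
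\end{proof}

\begin{prop}\label{necAP}
Assume $(S_t)$, and assume $(T_t^E)$ uniformly for $E=\ell^\infty_m$, $m\ge1$. Then $(AP_t)$ holds. More precisely, for every $K\ge4$ one can take $\Lambda=CK^{1+s/t}$ and $\mu(Z)\le CK^{-1-\theta}\mu(B)$, where $\theta>0$.
\end{prop}

\begin{proof}
Call a ball $D=B(x,\rho)$ \emph{bad} if (\ref{AP}) fails on it for some $f$. We first attach a test function to each bad ball.

Let $b$ be the least number with $\mu(\{f>b\}\cap2D)\le\eta_0\mu(2D)$, and let $a$ be the greatest number with $\mu(\{f<a\}\cap2D)\le\eta_0\mu(2D)$. Then $a\le b$, and each of the sets $\{f\le a\}\cap2D$ and $\{f\ge b\}\cap2D$ has measure at least $\eta_0\mu(2D)$. Applying (\ref{level}) to $f$ and to $-f$, we get
$$\rho\beta_f(D)\le2(b-a)+CK^{s/t}\rho\,G_f(KD).$$
Since $\beta_f(D)>\Lambda G_f(KD)$, our choice of $\Lambda$, with a large constant, gives $b-a>\Lambda\rho\,G_f(KD)/4$. Put
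$$v=\min\Big\{1,\frac{(f-a)_+}{b-a}\Big\},\qquad u=\min\Big\{\frac{K\rho}2\,v,\ (K\rho-d(x,\cdot))_+\Big\}.$$
Then $u\in\Lip_0(KD)$, and $u=K\rho v/2$ on $2D$. Hence
$$\beta_u(2D)\ge\frac{\eta_0K}4,\qquad|\nabla u|\le(1+K\rho|\nabla v|)\ind_{KD},\qquad\rho\,G_v(KD)\le\frac4\Lambda .$$

Let $D_1,\dots,D_m$ be disjoint bad balls with centers in $B$ and radii at most $r/K$, and let $u_1,\dots,u_m$ be the corresponding functions. The map $F=(u_1,\dots,u_m)$, with values in $\ell^\infty_m$, belongs to $\Lip_0(2B)$. Since $|\nabla F|=\max_i|\nabla u_i|$,
$$\int|\nabla F|^t\,d\mu\le C\mu(2B)+C\Big(\frac K\Lambda\Big)^t\sum_i\mu(KD_i)\le C(1+K^{s+t}\Lambda^{-t})\mu(B)\le C\mu(B).$$
On $D_i$ we have $NF\ge c\beta_{u_i}(2D_i)\ge cK$. So (\ref{gain}) gives $\sum_i\mu(D_i)\le CK^{-1-\theta}\mu(B)$.

Let $Z$ be the open set of points of $B$ which are centers of bad balls of radius at most $r/K$. By the $5r$-covering lemma and $(D)$, $\mu(Z)\le CK^{-1-\theta}\mu(B)$.
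\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{test} we may replace $(I_t)$ by the test inequality. When $t<t_s$, it implies $(S_t)$ by Proposition~\ref{nec}. Once $(S_t)$ holds, for any finite $t$, part 1 follows from Propositions~\ref{suff} and~\ref{gehring} with $E=\R$. Part 2 follows from Propositions~\ref{suff}, \ref{APL} and~\ref{necAP}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition $(AP_t)$ holds with $Z=\{x\in B:d(x,\Sigma)\le Ar/K\}$, $\Lambda=CK^{s/t}$ and $K$ large. Under the curvature assumption, Buser's inequality (see \cite[Section 5.6]{SC}) gives $(P_1)$ uniformly on the balls $B$ with $o\notin4B$. If $B$ meets $B(o,r)$, then $\mu(B)\approx\mu(B(o,r))$. So the assumption on the volume gives the bound $C\theta^\nu\mu(B)$.
\end{proof}

\noindent\textbf{Conclusion:} For a manifold $M$ satisfying $(D)$:
\begin{itemize}
\item[1.] $\Mo=\HS{t}$ for all $t>1$ if and only if $(S_t)$ and $(L_t)$ hold for all $t>1$;
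\item[2.] the same is true for vector-valued functions, with $(AP_t)$ in place of $(L_t)$.
\end{itemize}

\section{Examples}\label{sec:ex}

We now prove Theorem~\ref{examples}. Each example is made of flat pieces from which disjoint balls are removed, glued along the boundary spheres. Smoothing the metric near each sphere, at the scale of its radius, changes lengths and volumes by bounded factors. All our conditions are invariant under such changes, so we compute in the flat metric.

A function on a spherical shell extends to the inner ball with scale-invariant control of the $L_p$ norms of its gradient. Hence the Euclidean Poincar\'e, Sobolev and Hardy inequalities remain valid on the perforated pieces.

The first and third examples use the following construction. Let $W_1,W_2,\dots$ be finitely or infinitely many disjoint nonempty subsets of $\Z^n$. Let $\Omega$ be $\R^n$ with the open balls of radius $1/4$ centered in $\bigcup W_j$ removed. Let $\Gamma=\bigoplus_j\Z/2\Z$, with generators $e_j$. We form $M$ from the sheets $\Omega\times\{\gamma\}$, $\gamma\in\Gamma$, by identifying $(x,\gamma)$ with $(x,\gamma+e_j)$ whenever $x$ lies on a sphere centered in $W_j$. This manifold has bounded geometry, so doubling and $(P_1)$ hold uniformly on balls of bounded radius.

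\subsection{Two sheets joined along a hyperplane}

Let $n\ge2$ and $b_m=2^{m^2}$, and take the single set
$$W_1=\bigcup_{m\ge1}U_m,\qquad U_m=\{0\}\times b_m\{1,\dots,m\}^{n-1}.$$
There are two sheets. Balls have volume $\approx r^n$, and $(S_t)$ follows from the Euclidean inequality on each sheet. The property in $(AP_t)$ holds with $Z=\emptyset$ if $r\le K$, and with $Z=B\cap\{|x_1|\le3r/K\}$ otherwise. In both cases $\mu(Z)\le CK^{-1}\mu(B)$. By Theorem~\ref{large}, $(I_t)$ holds for $t>n$.

Let $m$ be large and $R=nmb_m$. We define a Lipschitz function $f$ which is $0$ on the second sheet. On the first sheet it is the product of:
\begin{itemize}
\item a $1/R$-Lipschitz cutoff equal to $1$ for $|x|\le2R$ and to $0$ for $|x|\ge3R$;
\item a logarithmic cutoff equal to $0$ for $|x|\le nmb_{m-1}$ and to $1$ for $|x|\ge b_m/4$;
\item for each $w\in U_m$, a logarithmic cutoff equal to $0$ for $|x-w|\le1/4$ and to $1$ for $|x-w|\ge b_m/4$.
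\end{itemize}
Then $f$ vanishes on all the spheres, and
$$\int|\nabla f|^n\,d\mu\le C+Cm^{n-1}(\log b_m)^{1-n}\le C.$$
For $t\le n$ and a ball $B$ of radius $\approx R$ containing the support of $f$, we get $\mu(B)G_f(B)\le CR^{n-1}$.

Now let $x\in[b_m,mb_m]\times[0,mb_m]^{n-1}$. The two points of $M$ above $x$ are at distance at most $Cx_1$, and $f$ takes the values $1$ and $0$ there. So every Haj{\l}asz gradient $g$ of $f$ satisfies
$$\|g\|_1\ge c\,(mb_m)^{n-1}\int_{b_m}^{mb_m}\frac{dx_1}{x_1}\ge cR^{n-1}\log m .$$
By Proposition~\ref{infty} and Lemma~\ref{test}, $(I_t)$ fails for $t\le n$. This proves part 1.

\subsection{A tube attached along a line}

Let $n\ge3$, $X_1=\R^n$ and $X_2=\R\times(\R/\Z)^{n-1}$. From both spaces remove the balls of radius $\eps_j=2^{-|j|-3}$ centered at $p_j=(j,0,\dots,0)$, $j\in\Z$, and glue corresponding spheres. Balls in the resulting manifold have volume $\approx r^n$.

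Let $\tau(x)$ be the flat distance from $x$ to $\{p_j\}$ in the piece containing $x$. This function is $1$-Lipschitz on $M$, and $(P_1)$ holds uniformly on the balls $B(x,\rho)$ with $\rho\le\tau(x)/2$. For an $E$-valued $f\in\Lip_0(B)$, we claim that
$$g=C\big(\cM(|\nabla f|)+|f|/\tau\big)\ind_{2B}$$
is a Haj{\l}asz gradient. If $d(x,y)\le c\max(\tau(x),\tau(y))$, we use $(P_1)$ and (\ref{tel2}), noting that $\cM(|\nabla f|)(y)\le C\cM(|\nabla f|)(x)$ when $x\in B$ and $y\notin2B$. Otherwise we use $|f(x)-f(y)|\le|f(x)|+|f(y)|$.

The first term of $g$ has integral at most $C\mu(B)G_f(B)$. Hardy's inequality for the distance to a line, which has codimension $n-1\ge2$, gives $\int_{X_1}|f|/\tau\le C\int_{X_1}|\nabla f|$. On $X_2$ we use Hardy's inequality near each $p_j$ and then integrate along the $x_1$ direction:
$$\int_{X_2}\frac{|f|}\tau\le C\int_{X_2}(|\nabla f|+|f|)\le C(1+r)\int_{X_2}|\nabla f|\le C(1+r)\,\mu(B\cap X_2)^{1/t'}\|\nabla f\|_t .$$
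For $t=t_n$ we have $t'=n-1$. Since $\mu(B\cap X_2)\le Cr$ for $r\ge1$, it follows that $(1+r)\mu(B\cap X_2)^{1/t'}\le C\mu(B)^{1/t'}$ for all $r$. Thus $(T_t^E)$ holds uniformly in $E$.

On the other hand, let $f=(1-|x_1-a|/R)_+$ on $X_2$ and $f=0$ on $X_1$, cut off in the shells $\eps_j\le|x-p_j|\le2\eps_j$. As $t_n<n$, the contribution of these shells to $\int|\nabla f|^t$ tends to $0$ when $a\to\infty$. So $(S_t)$ would give $R^{(1-n)/q}\le CR^{(1-n)/t}$ for some $q>t$ and all large $R$, which is false. This proves part 2.

\subsection{A Laakso-type manifold with shortcuts}

This example adapts the spaces of Laakso \cite{La} and the shortcut constructions of \cite{LLR,BW}. Let $n=3$ and $r_j=4^{j^2}$ for $j\ge0$. For $j\ge1$ take $W_j=H_j\cup V_j$, where
$$H_j=\{w\in\Z^3:\ w_1\in r_j/2+r_j\Z\},\qquad V_j=(r_j/4,0,0)+r_j\Z^3 .$$
Let $M_0$ be the space obtained from the same sheets by gluing only the spheres of the sets $H_j$. Its length distance satisfies $d_0\ge d$. The maps $\sigma_j(x,\gamma)=(x,\gamma+e_j)$ are isometries of both spaces. Let $\Gamma_k$ be the group generated by $e_1,\dots,e_k$. A \emph{$j$-cube} is a cube $(\frac12,\frac12,\frac12)+r_j(m+[0,1]^3)$ with $m\in\Z^3$. Only radii $r\ge1$ need discussion, and we define $k=k(r)$ by $r_k\le r<r_{k+1}$.

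\medskip\noindent\emph{Step 1: doubling.}
For $i<j$, the first coordinates of the points of $W_j$ are multiples of $r_i$. Hence
\begin{equation}\label{sep}
\text{the spheres of $W_i$ are at distance at least $r_i/8$ from those of $W_j$.}
\end{equation}
So a Euclidean ball of radius $r$ meets spheres of $W_j$ for at most two indices $j>k$. A ball of radius $r$, for $d$ or $d_0$, is therefore contained in at most four \emph{blocks} $(Q\cap\Omega)\times(\gamma+\Gamma_k)$. Here $Q$ is a cube of side $\approx r$ which is a union of $k$-cubes. Since $d_0(p,\sigma_jp)\le Cr_j$, each block has $d_0$-diameter at most $Cr$. It follows that balls have measure $\approx2^{k(r)}r^3$ for both distances, and both spaces are doubling.

\medskip\noindent\emph{Step 2: $(P_1)$ on $M_0$ and $(S_t)$ on $M$.}
Let $Q$ be a cube of side $\ell$ with vertices in $(\Z+\frac12)^3$, containing a point of $H_j$. If $h$ vanishes on the spheres of $H_j$, then on $Q\cap\Omega$
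\begin{equation}\label{fried}
\|h\|_1\le C\ell\|\nabla h\|_1,\qquad\|h\|_6\le C\|\nabla h\|_2 .
\end{equation}
For the first inequality, apply its unit-scale version in the layer of unit cubes centered in $H_j$, and then integrate along the $x_1$ direction. The second follows from the first and the Sobolev-Poincar\'e inequality.

Consider the $d_0$-ball of center $(x,\gamma)$ and radius $r$. Let $J$ consist of $1,\dots,k$ and of the (at most two) indices $j>k$ for which a sphere of $H_j$ comes within distance $r$ of $x$. Let $\Gamma_J$ be the group generated by the $e_j$, $j\in J$. The ball lies in $X=(Q\cap\Omega)\times(\gamma+\Gamma_J)$, where $Q$ is as in Step 1 and contains the Euclidean ball $B(x,2r)$. The set $X$ has $d_0$-diameter at most $Cr$.

Let $\bar f$ be the average of $f$ over $\Gamma_J$. The function $f-f\circ\sigma_j$ vanishes on the spheres of $H_j$. By (\ref{fried}), applied on $j$-cubes if $j\le k$ and on $Q$ otherwise,
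$$\|f-\bar f\|_{L_1(X)}\le\sum_{j\in J}\|f-f\circ\sigma_j\|_{L_1(X)}\le C\sum_{j\in J}\min(r_j,r)\,\|\nabla f\|_{L_1(X)}\le Cr\|\nabla f\|_{L_1(X)} .$$
The Euclidean Poincar\'e inequality applies to $\bar f$, so $M_0$ satisfies $(P_1)$.

A $d$-ball $B$ is covered by four $d_0$-balls of radius $Cr$. For $f\in\Lip_0(B)$ we have $\|f\|_1\le Cr\|\nabla f\|_1$, sheet by sheet. Together with the Sobolev-Poincar\'e inequality of $M_0$ on these four balls, this gives $(S_t)$ on $M$ for every $t$.

\medskip\noindent\emph{Step 3: $(L_t)$ on $M$.}
Let $B$ be a $d$-ball, $|f|\le r$, $G_f(2B)\le\delta$ and $K\ge1$. Let $Z_0$ be the set where the maximal function of $|\nabla f|\ind_{2B}$, for $d$ or for $d_0$, exceeds $1$. Then $\mu(Z_0)\le C\delta\mu(B)$. By (\ref{tel2}), Step 2 and the bound $|f|\le r$, the function $f$ is $C$-Lipschitz for $d_0$ on $B\setminus Z_0$. By bounded geometry, it also satisfies $|f(p)-f(p')|\le Cd(p,p')$ there when $d(p,p')\le1$. Let $u$ be a $C$-Lipschitz extension to $M_0$ of the restriction of $f$ to $B\setminus Z_0$.

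Let $u_j$ be the average of $u$ over $\Gamma_j$, with $u_0=u$, and put $h_j=u_{j-1}-u_j$. We have $2h_j=u_{j-1}-u_{j-1}\circ\sigma_j$ and $|u-u_{j-1}|\le Cr_{j-1}$. So $h_j$ is $C$-Lipschitz, vanishes on the spheres of $H_j$, and satisfies
\begin{equation}\label{jump}
|u-u\circ\sigma_j|\le2|h_j|+Cr_{j-1}.
\end{equation}
Let $X$ be the union of the blocks covering $B$. For $1\le j\le k$ set
$$Z_j=\{(x,\gamma)\in X:\ |h_j(x,\gamma)|+r_{j-1}>K\,\dist(x,V_j)\}.$$
Fix a $j$-cube in one sheet, and let $a\le Cr_j$ be the supremum of $|h_j|$ on it. Then $|h_j|\ge a/2$ on a subset of volume at least $ca^3$. By (\ref{fried}), $a^3\le C\int|\nabla h_j|^2$, the integral being over this cube. The part of $Z_j$ in the cube has volume at most $CK^{-3}(a^3+r_{j-1}^3)$. The fields $\nabla h_j$ are martingale differences of $\nabla u$ in the variable $\gamma$, so they are orthogonal in $L_2(X)$. Therefore
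$$\sum_{j=1}^k\mu(Z_j)\le\frac C{K^3}\Big(\int_X|\nabla u|^2\,d\mu+\mu(X)\sum_{j\ge1}\frac{r_{j-1}^3}{r_j^3}\Big)\le\frac C{K^3}\,\mu(B).$$
The set $V=\bigcup_{j>k}V_j$ is $r/4$-separated. So $Z_*=\{(x,\gamma)\in X:\dist(x,V)\le r/K\}$ also has measure at most $CK^{-3}\mu(B)$.

Let $p=(x,\gamma)$ and $p'=(x',\gamma')$ be points of $B$ outside $Z_0,Z_1,\dots,Z_k$ and $Z_*$, and let $\rho=d(p,p')$. We claim that $|f(p)-f(p')|\le CK\rho$. This is clear if $\rho\le1$ or $\rho\ge r/(2K)$, so assume that neither holds. A shortest curve from $p$ to $p'$ meets a sphere of $W_j$ for every $j$ with $\gamma_j\ne\gamma'_j$. By (\ref{sep}), at most one such $j$ has $r_j>8\rho$.

If there is no such $j$, or if the sphere belongs to $H_j$, then $d_0(p,p')\le C\rho$ and the claim follows. Otherwise $\dist(x,V_j)\le2\rho$ and $d_0(\sigma_jp,p')\le C\rho$. Since $p\notin Z_*$, we have $j\le k$. Since $p\notin Z_j$, (\ref{jump}) gives $|u(p)-u(\sigma_jp)|\le CK\rho$, and the claim follows again.

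Thus $f$ is $CK$-Lipschitz on $B$ outside a set of measure $C(\delta+K^{-3})\mu(B)$. This proves $(L_t)$. By Theorem~\ref{main}, $(I_t)$ holds for all $t>1$.

\medskip\noindent\emph{Step 4: failure of $(AP_t)$ for $t<3$.}
Fix $K$ and $\Lambda$. Define a Lipschitz function on $M$ by
$$f(x,\gamma)=(-1)^{\gamma_j}\min\{1,\ \dist(x,W_j)-1/4\}.$$
Let $\rho=r_j/(10K)$, with $j$ large. Let $p=(x,\gamma)$ satisfy $|x-z|\le c\rho$ for some $z\in V_j$, where $c$ is a small absolute constant. In $B(p,K\rho)$, the gradient of $f$ is supported above the Euclidean ball $B(z,2)$. By Step 1, $G_f(B(p,K\rho))\le C\rho^{-3/t}$.

The ball $B(p,\rho)$ contains a ball of radius $\rho/2$ centered at a fixed point of $\sigma_j$. On that ball $f\circ\sigma_j=-f$, and $|f|=1$ on a fixed proportion of it. Hence $\beta_f(B(p,\rho))\ge c'/\rho$. As $t<3$, (\ref{AP}) fails at $p$ once $j\ge j_0=j_0(K,\Lambda)$.

The exceptional set $Z$ of a ball $B$ must therefore contain every $(x,\gamma)\in B$ with $\dist(x,V_j)\le cr_j/(10K)$ for some $j_0\le j\le k(r)$. Increase $j_0$ if necessary. Then, in each $j$-cube, these neighborhoods contain a proportion $c_K>0$ of the $(j-1)$-cubes, independent of $j$. It follows that
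$$\mu(B\setminus Z)\le C(1-c_K)^{k(r)-j_0}\mu(B).$$
For large $r$ this is incompatible with $\mu(Z)\le\mu(B)/2$. So $(AP_t)$ fails, and Theorem~\ref{examples} is proved.\qed

\end{document}
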